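\documentclass[a4paper,fleqn]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Ab}{\bar{\mathcal{A}}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\nd}{\check{\Delta}}
\newcommand{\ny}{\check{y}}
\newcommand{\dio}{\operatorname{dio}}
\newcommand{\inrc}{\operatorname{inrc}}
\newcommand{\musim}{\mu_{\mathrm{sim}}}
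\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}
\title{Diophantine exponents and irrationality exponents of arbitrary episturmian words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a formula with two cases for the initial nonrepetitive complexity of every aperiodic episturmian word. It
extends the work of Peltomäki on regular episturmian words.

From the formula we derive a necessary and sufficient condition on the normalized directive word for the Diophantine
exponent to exceed $2$. We also show that this exponent is at least $\max\{1+1/\sqrt2,\sqrt{A+1}\}$, where $A$ is the
limit superior of the partial quotients, and that the bound is optimal for every $A\neq2$. This proves Peltomäki's
conjecture that the exponent is finite exactly when the partial quotients are bounded.

Consequently, a real number whose base-$b$ expansion is an aperiodic episturmian word, regular or not, has
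irrationality exponent greater than $2$ if $A\geq3$, and it is a Liouville number if and only if $A=\infty$. Its
irrationality exponent is at most three times the Diophantine exponent. Finally, we prove that the Diophantine exponent
always equals an exponent of simultaneous rational approximation, which generalizes a theorem of Bugeaud and Kim on
Sturmian numbers.

\medskip
\noindent{\footnotesize\emph{Keywords}: episturmian word, Arnoux--Rauzy word, initial nonrepetitive complexity,
Diophantine exponent, irrationality exponent, simultaneous approximation}
\end{abstract}

\section{Introduction}
Let $b\geq2$ be an integer. For an infinite word $\bx$ over $\{0,\ldots,b-1\}$, let $\xi_{\bx,b}$ be the number in
$[0,1]$ whose base-$b$ digits are the letters of $\bx$. An aperiodic word with few factors gives a number with special
arithmetic properties. If the number $p(\bx,n)$ of factors of length $n$ is $O(n)$, then $\xi_{\bx,b}$ is transcendental
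by a theorem of Adamczewski and Bugeaud \cite{AB07a}. If $\limsup_n p(\bx,n)/n<4/3$, then the irrationality exponent
$\mu(\xi_{\bx,b})$ exceeds $2$ by a recent theorem of Bugeaud, Kaneko, and Kim \cite{BKK}. The latter result covers
Sturmian words but not Arnoux--Rauzy words on three or more letters, for which $p(\bx,n)\geq2n+1$. Peltomäki \cite{Pel}
obtained results on $\mu(\xi_{\bx,b})$ for a subclass of them, the regular episturmian words. Here we remove the
regularity hypothesis from the main theorems of \cite{Pel} and strengthen their conclusions.

\subsection{Episturmian Words}
Let $\Delta=y_1y_2\dotsm$ be an infinite word over a finite alphabet $\A$. Let $u_0$ be the empty word, and let $u_k$ be
the shortest palindrome beginning with $u_{k-1}y_k$. The words $u_k$ converge to an infinite word $\bc_\Delta$.
Following Droubay, Justin, and Pirillo \cite{DJP}, we call an infinite word $\bt$ \emph{episturmian with directive word
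$\Delta$} if it has the same factors as $\bc_\Delta$. Such a word is aperiodic exactly when $\Delta$ is not eventually
constant. In that case we write $\Delta=x_1^{a_1}x_2^{a_2}\dotsm$ with $a_k\geq1$ and $x_k\neq x_{k+1}$, call the
numbers $a_k$ the \emph{partial quotients}, and put
\[
  A=A(\bt)=\limsup_{k\to\infty}a_k.
\]
The word $\bt$ is \emph{regular with period $d$} if $x_1x_2\dotsm$ runs through $d$ distinct letters in a fixed cyclic
order. Period $2$ gives the Sturmian words. On three or more letters, regularity is a strong restriction.

The word $\Delta$ determines only the factors of $\bt$. To specify $\bt$ itself, one places bars on some letters of
$\Delta$. The result is the \emph{normalized directive word} $\nd$ of Glen, Levé, and Richomme \cite{GLR}, which we
recall in Section~\ref{sec:epi}. It carries the same information as $\Delta$ together with the intercept used in
\cite{Pel}. We write $\Ab=\{\bar x:x\in\A\}$ for the set of \emph{barred} letters and call the letters of $\A$
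\emph{plain}.

\subsection{Initial Nonrepetitive Complexity}
Number the positions of an infinite word $\bx$ from $0$. The \emph{initial nonrepetitive complexity} $\inrc(\bx,n)$ is
the least $j$ such that the factor of length $n$ at position $j$ also occurs at an earlier position. This function is
due to Moothathu \cite{Moo} and to Bugeaud and Kim \cite{BK}. Nicholson and Rampersad \cite{NR} computed it for the
Fibonacci and Tribonacci words, Medková, Pelantová, and Vandomme \cite{MPV} for standard Arnoux--Rauzy words, Wojcik
\cite{Woj} for Sturmian words, and Peltomäki \cite[Thm.~5.10]{Pel} for regular episturmian words. The general case is
\cite[Problem~8.1]{Pel}, and Theorem~\ref{thm:inrc} solves it. Instead of approximating $\bt$ by shifts of $\bc_\Delta$,
we desubstitute $\bt$ one directive letter at a time and record the first two letters of the result.

\subsection{Diophantine Exponents and Main Results}
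The following exponent was introduced in \cite{AB07b}.

\begin{definition}
The \emph{Diophantine exponent} $\dio(\bx)$ is the supremum of the numbers $\nu$ such that $\bx$ has arbitrarily long
prefixes $UV^e$, with $V^e$ a fractional power, satisfying $\abs{UV^e}\geq\nu\abs{UV}$.
\end{definition}

For aperiodic $\bx$ one has $\mu(\xi_{\bx,b})\geq\dio(\bx)$; see \cite[Sect.~3]{Ada}. Using this inequality, Peltomäki
proved two theorems about a \emph{regular} episturmian word $\bt$ of period $d$ \cite[Thms.~1.2, 1.3]{Pel}. First,
$\mu(\xi_{\bt,b})>2$ if $d=2$ or $A\geq3$. Second, $\xi_{\bt,b}$ is a Liouville number if and only if $A=\infty$. For
the Sturmian cases, see \cite{Ada,BHZ} and \cite{Kom,AB11} respectively. Our extension of the first theorem uses the
following notion.

\begin{definition}\label{def:forcing}
A finite word over $\A\cup\Ab$ is \emph{forcing} if it has one of the forms
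\begin{enumerate}[(I)]
  \item $xvwx$,
  \item $\bar xw\bar x$ or $\bar xwzw'x$,
\end{enumerate}
where $x,z\in\A$, $v\in(\A\cup\{\bar x\})^*$, and $w,w'\in\Ab^*$.
\end{definition}

Whenever $\xi_{\bt,b}$ appears, we assume that $\A\subseteq\{0,\ldots,b-1\}$.

\begin{theorem}\label{thm:A}
Let $\bt$ be an aperiodic episturmian word. Then $\dio(\bt)>2$ if and only if some forcing word occurs infinitely often
in $\nd$. In particular, $\mu(\xi_{\bt,b})\geq\dio(\bt)>2$ in each of the following cases:
\begin{enumerate}[(i)]
  \item $A\geq3$;
  \item for infinitely many $k$, the word $y_{k+1}\dotsm y_{k+6}$ contains at most two distinct letters;
  \item $\bt$ is regular with period $3$, and $\nd$ has no suffix of the form $(x\bar xy\bar yz\bar z)^\omega$.
\end{enumerate}
\end{theorem}

Cases (i) and (ii) contain \cite[Thm.~1.2]{Pel}. Case (iii) shows that the example with $\dio(\bt)<2$ in
\cite[Prop.~6.11]{Pel} is essentially the only regular ternary word with $\dio(\bt)\leq2$. The second theorem extends in
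a quantitative form.

\begin{theorem}\label{thm:B}
Let $\bt$ be an aperiodic episturmian word. Then
\[
  \max\Bigl\{1+\frac1{\sqrt2},\sqrt{A+1}\Bigr\}\leq\dio(\bt)\leq\mu(\xi_{\bt,b})\leq3\dio(\bt)\leq3A+9.
\]
In particular, $\xi_{\bt,b}$ is a Liouville number if and only if the partial quotients are unbounded. For each positive
integer $A\neq2$, the leftmost quantity is the infimum of $\dio(\bt)$ over the aperiodic episturmian words, on all finite
alphabets, with $A(\bt)=A$.
\end{theorem}

Thus $\dio(\bt)$ is finite exactly when $A$ is. This was \cite[Conjecture~8.4]{Pel}, recalled recently in
\cite[Sect.~9]{Ngu}. The bound $1+1/\sqrt2$ gives a negative answer to the second part of \cite[Question~8.6]{Pel}. The
earlier upper bound for $\mu(\xi_{\bt,b})$ is $(2K+1)^3(\dio(\bt)+1)$, valid when $p(\bt,n)\leq Kn$ for large $n$
\cite[Thm.~2.1]{AB11}, and \cite[Problem~8.8]{Pel} asks for an improvement of it.

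Bugeaud and Kim proved that $\mu(\xi_{\bt,b})=\dio(\bt)$ for Sturmian words \cite[Thm.~4.5]{BK}, but this can fail on
three letters \cite[Prop.~7.7]{Pel}. We show that equality is restored when the letters are treated separately. For
$x\in\A$, let $\theta_x$ be the number whose base-$b$ digits are $1$ where $\bt$ has the letter $x$ and $0$ elsewhere.
Let $\musim(\bt,b)$ be the supremum of the numbers $\nu$ such that $\max_{x\in\A}\abs{\theta_x-p_x/q}<q^{-\nu}$ is
solvable in integers $p_x$ for infinitely many positive integers $q$.

\begin{theorem}\label{thm:C}
For every aperiodic episturmian word $\bt$ and every integer $b\geq2$, we have $\musim(\bt,b)=\dio(\bt)$.
\end{theorem}

If $\A=\{0,1\}$, then $\theta_1=\xi_{\bt,b}$ and $\theta_0+\theta_1$ is rational, so we recover the theorem of Bugeaud
and Kim. We do not decide whether $\mu(\xi_{\bt,b})>2$ when $\dio(\bt)\leq2$; see Section~\ref{sec:open}.

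\section{Preliminaries from Combinatorics on Words}
The length of a finite word $w$ is $\abs w$, and $w^\omega=www\dotsm$. A fractional power $w^e$, $e\geq1$, is the prefix
of $w^\omega$ of length $e\abs w$. The shift $T$ deletes the first letter of an infinite word. A factor $w$ of $\bx$ is
\emph{left special} if $xw$ is a factor of $\bx$ for at least two letters $x$. \emph{Right special} factors are defined
symmetrically, and a factor with both properties is \emph{bispecial}. The letters of directive words are indexed from
$1$, while positions in other infinite words start from $0$. We write $\norm\theta$ for the distance from $\theta$ to
the nearest integer.

By \cite[Lemma~10.3]{BK} (see also \cite[Prop.~6.1]{Pel}), every infinite word $\bx$ satisfies
\begin{equation}\label{eq:BK}
  \dio(\bx)=1+\limsup_{n\to\infty}\frac n{\inrc(\bx,n)}.
\end{equation}
We also use a direct consequence of the definition: if $D>\dio(\bx)$, then $\abs{UV^e}\leq D\abs{UV}$ for all
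sufficiently long prefixes $UV^e$ of $\bx$.

\section{Episturmian Words and Normalized Directive Words}\label{sec:epi}
From now on, $\bt$ is an aperiodic episturmian word with directive word $\Delta=y_1y_2\dotsm$ over an alphabet $\A$ of
$d$ letters. The material of this section is essentially known, and we arrange it in the form that we need. For
$y\in\A$, let $L_y$ be the morphism with $L_y(y)=y$ and $L_y(x)=yx$ for $x\neq y$. Put
$\varphi_k=L_{y_1}\circ\dotsm\circ L_{y_k}$, with $\varphi_0$ the identity. We take the following facts from
\cite{DJP,JP}; see also \cite[Sect.~3]{Pel}, where the indices of the words $u_k$ are larger by one.
\begin{enumerate}
  \item[(F1)] The word $\bt$ is uniformly recurrent, and its letters are those of $\Delta$. It has exactly one left
        special and one right special factor of each length. Its left special factors are the prefixes of $\bc_\Delta$,
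        and its bispecial factors are the words $u_k$.
  \item[(F2)] We have $u_k=\varphi_{k-1}(y_k)u_{k-1}$ for $k\geq1$, and $\bc_\Delta=L_{y_1}(\bc_{T\Delta})$.
  \item[(F3)] Let $s=0$ if $\bt$ begins with $y_1$, and let $s=1$ otherwise. Then $\bt=T^sL_{y_1}(\bt')$ for a unique
        infinite word $\bt'$, which is episturmian with directive word $T\Delta$.
\end{enumerate}

\subsection{Return Words and Their Lengths}
The words $\varphi_k(x)$ describe the returns to $u_k$; see \cite{JV,MPV}. We need the following version of this fact.
The \emph{cut points} of $\varphi_k(\bx)$ are the numbers $\abs{\varphi_k(w)}$, where $w$ is a possibly empty prefix of
$\bx$.

\begin{lemma}\label{lem:cut}
Let $\bx$ be an infinite word over $\A$, and let $k\geq1$. Each prefix of $u_k$ longer than $u_{k-1}$ occurs in
$\varphi_k(\bx)$ exactly at the cut points.
\end{lemma}
\begin{proof}
If $\bx$ begins with $x$, then $L_y(\bx)$ begins with $yx$. By (F2) and induction, $\varphi_k(\bx)$ therefore begins
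with $u_kx$ for all $k\geq0$. Applying this to the shifts of $\bx$, we see that $u_k$ occurs at every cut point and is
followed there by the corresponding letter of $\bx$.

Assume inductively that $u_{k-1}$ occurs in every $\varphi_{k-1}$-image only at cut points, which is trivial for $k=1$.
Then $u_{k-1}y_k$ occurs in $\varphi_{k-1}(L_{y_k}(\bx))$ only at the cut points corresponding to the letters $y_k$ of
$L_{y_k}(\bx)$. These are the cut points of $\varphi_k(\bx)$. Every word in the statement, including $u_k$, begins with
$u_{k-1}y_k$, so the claim follows.
\end{proof}

Put
\[
  \ell_k(x)=\abs{\varphi_k(x)},\quad h_k=\ell_{k-1}(y_k),\quad n_k=\abs{u_k},\quad m_k=n_k+1,\quad
  e_k(x)=m_k-\ell_k(x).
\]
By (F2) and the definition of $L_y$, we have
\begin{equation}\label{eq:rec}
  n_k=h_1+\dots+h_k,\qquad \ell_k(y_k)=h_k,\qquad \ell_k(x)=\ell_{k-1}(x)+h_k\quad(x\neq y_k).
\end{equation}

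\begin{lemma}\label{lem:len}
The following statements hold.
\begin{enumerate}[(i)]
  \item We have $e_k(x)=m_{i-1}$ if $i$ is the largest index with $i\leq k$ and $y_i=x$, and $e_k(x)=0$ if there is no
        such index. In particular, $\ell_k(x)\leq m_k$ and $m_{k+1}\leq2m_k$.
  \item We have $\sum_{x\in\A}e_k(x)=n_k$. In particular, $e_k(x)<\ell_k(z)$ when $x\neq z$.
  \item We have $\min_x\ell_k(x)=h_k$ for $k\geq1$, and $h_k\to\infty$. If $A<\infty$, then $m_k<(A+2)h_k$ for all
        large $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $e_0(x)=0$. By \eqref{eq:rec}, $e_k(x)=e_{k-1}(x)$ for $x\neq y_k$, while
$e_k(y_k)=m_{k-1}=e_{k-1}(y_k)+h_k$. This gives (i), (ii), and the first claim of (iii). For large $k$, let $i<k$ be the
largest index with $y_i\neq y_k$. Then
\[
  h_k=\ell_i(y_k)>e_i(y_i)=m_{i-1}\geq m_i/2.
\]
Since $i\to\infty$ with $k$, we get $h_k\to\infty$. If $A<\infty$, then $k-i\leq A$ for large $k$, and so
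$m_k=m_i+(k-i)h_k<(A+2)h_k$.
\end{proof}

\subsection{The Normalized Directive Word}
Iterating (F3) from $\bt_0=\bt$ gives numbers $s_k\in\{0,1\}$ and episturmian words $\bt_k$ with directive words
$T^k\Delta$ such that $\bt_{k-1}=T^{s_k}L_{y_k}(\bt_k)$. The \emph{normalized directive word} of $\bt$ is
$\nd=\ny_1\ny_2\dotsm$, where $\ny_k=y_k$ if $s_k=0$ and $\ny_k=\bar y_k$ if $s_k=1$. We call $s_k$ the \emph{spin} of
$\ny_k$. Since $L_{y_k}(\bt_k)$ begins with $y_k$, we have $\varphi_{k-1}(\bt_{k-1})=T^{s_kh_k}\varphi_k(\bt_k)$. Hence
\begin{equation}\label{eq:rho}
  \bt=T^{\rho_k}\varphi_k(\bt_k),\quad\text{where}\quad\rho_k=\sum_{i=1}^ks_ih_i\quad\text{and}\quad
  n_k-\rho_k=\sum_{i=1}^k(1-s_i)h_i.
\end{equation}
Let $\alpha_k$ and $\beta_k$ be the first and second letters of $\bt_k$, and put $\sigma_k=\ell_k(\alpha_k)-\rho_k$.

\begin{lemma}\label{lem:step}
Let $k\geq0$.
\begin{enumerate}[(i)]
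  \item If $s_{k+1}=0$, then $\alpha_k=y_{k+1}$ and $\beta_k=\alpha_{k+1}$. In this case, $\sigma_{k+1}=\sigma_k$ if
        $\alpha_k=\beta_k$, and $\sigma_{k+1}=\sigma_k+\ell_k(\beta_k)$ otherwise.
  \item If $s_{k+1}=1$, then $\beta_k=y_{k+1}$, $\alpha_k=\alpha_{k+1}\neq y_{k+1}$, and $\sigma_{k+1}=\sigma_k$.
  \item We have $0\leq\rho_k<\ell_k(\alpha_k)$.
  \item The word $\nd$ has infinitely many plain letters, and $\alpha_k$ is the first one with index greater than $k$.
        Moreover, $\nd$ has no factor $\bar xwx$ with $x\in\A$ and $w\in\Ab^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $y=y_{k+1}$. The word $L_y(\bt_{k+1})$ begins with $y\alpha_{k+1}$, and it begins with $y\alpha_{k+1}y$ if
$\alpha_{k+1}\neq y$. Together with \eqref{eq:rec} and \eqref{eq:rho}, this gives (i) and (ii). Hence
$\sigma_k\geq\sigma_0=1$, which is (iii). The letter $\alpha_k$ occurs in $T^k\Delta$, so by (ii) the letters $\ny_i$ with
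$i>k$ cannot all be barred. The rest of (iv) follows from (i) and (ii).
\end{proof}

Thus $\beta_k$ can also be read from $\nd$. It is $y_{k+1}$ if $\ny_{k+1}$ is barred, and otherwise it is the first plain
letter with index greater than $k+1$. We refer to the absence of the factors $\bar xwx$ as \emph{normalization}. The
next lemma says that $\nd$ is subject to no further restrictions; compare \cite[Thm.~5.2]{GLR}.

\begin{lemma}\label{lem:exist}
Let $\ny_1\ny_2\dotsm$ be a word over $\A\cup\Ab$ that has infinitely many plain letters and satisfies normalization.
Suppose that the word $\Delta$ obtained by erasing the bars is not eventually constant. Then $\ny_1\ny_2\dotsm$ is the
normalized directive word of an aperiodic episturmian word.
\end{lemma}
\begin{proof}
Let $s_k$ be the spin of $\ny_k$, and let $\alpha_k$ be the first plain letter with index greater than $k$. Fix $K$,
choose a shift $\bt_K$ of $\bc_{T^K\Delta}$ beginning with $\alpha_K$, and put $\bt_{k-1}=T^{s_k}L_{y_k}(\bt_k)$ for
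$k=K,\ldots,1$. By downward induction, $\bt_k$ has directive word $T^k\Delta$ and begins with $\alpha_k$. By
normalization, $\alpha_{k-1}=y_k$ exactly when $s_k=0$. Thus the first $K$ spins of $\bt_0$ are as prescribed. The words
with directive word $\Delta$ form a compact set, and their first $K$ spins depend only on a finite prefix. The claim
follows by taking a limit point as $K\to\infty$.
\end{proof}

\section{Initial Nonrepetitive Complexity of Episturmian Words}
For standard Arnoux--Rauzy words, where $\rho_k=0$, the following theorem is \cite[Thm.~16]{MPV}. As in that paper, the
first repetition is located by means of left special factors and return words.

\begin{theorem}\label{thm:inrc}
Let $\bt$ be an aperiodic episturmian word. If $k\geq1$ and $n_{k-1}<n\leq n_k$, then
\[
  \inrc(\bt,n)=
  \begin{cases}
    \ell_k(\alpha_k),&\text{if $\alpha_k=\beta_k$ or $n\leq n_k-\rho_k$},\\
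    \ell_k(\alpha_k)+\ell_k(\beta_k)-\rho_k,&\text{otherwise}.
  \end{cases}
\]
\end{theorem}
\begin{proof}
Put $\bw=\varphi_k(\bt_k)$ and $\rho=\rho_k$. Then $\bt=T^\rho\bw$, and $\bw$ has the same factors as $\bt$. The first
three cut points of $\bw$ are $0$, $p_1=\ell_k(\alpha_k)$, and $p_2=p_1+\ell_k(\beta_k)$. Let $F(i)$ be the factor of
length $n$ at position $i$ of $\bw$. By (F1) and Lemma~\ref{lem:cut}, the word $F(0)$ is the only left special factor of
length $n$, and it occurs exactly at the cut points. Since $\rho<p_1$ and $F(p_1)=F(p_2)$, we have
$\inrc(\bt,n)\leq p_2-\rho$.

Let $M$ be the length of the longest common prefix of $\bw$ and $T^{p_1}\bw$. We claim that
\begin{equation}\label{eq:claim}
  F(i)=F(j)\text{ and }\rho\leq i<j<p_2\quad\Longrightarrow\quad j=i+p_1\text{ and }M\geq i+n.
\end{equation}
Take the largest $r\leq i$ such that the factors of length $n+r$ at positions $i-r$ and $j-r$ agree. Either $r=i$, or
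$F(i-r)$ is left special. In both cases $F(i-r)=F(j-r)=F(0)$. So $i-r$ and $j-r$ are distinct cut points less than
$p_2$, that is, $i-r=0$ and $j-r=p_1$. This proves \eqref{eq:claim}.

By the proof of Lemma~\ref{lem:cut}, the words $\bw$ and $T^{p_1}\bw$ begin with $u_k\alpha_k$ and $u_k\beta_k$. Hence
$M=n_k$ if $\alpha_k\neq\beta_k$. If $\alpha_k=\beta_k$, then both words begin with $\varphi_k(\alpha_k)u_k$, and so
$M\geq p_1+n_k$.

\textbf{Case A.} Suppose that $\alpha_k=\beta_k$ or $n\leq n_k-\rho$. Then $M\geq\rho+n$, so $F(\rho)=F(\rho+p_1)$.
Moreover, $\rho<\ell_k(\beta_k)$. This is Lemma~\ref{lem:step}(iii) if $\alpha_k=\beta_k$, and otherwise
$\rho\leq n_k-n<h_k\leq\ell_k(\beta_k)$. Hence $\rho+p_1<p_2$, and \eqref{eq:claim} excludes an earlier repetition.
Therefore $\inrc(\bt,n)=p_1$.

\textbf{Case B.} Otherwise $M<\rho+n$. Then \eqref{eq:claim} excludes every repetition before position $p_2$, so
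$\inrc(\bt,n)=p_2-\rho$.
\end{proof}

\begin{corollary}\label{cor:3n}
We have $\inrc(\bt,n)\leq3n$ for all $n\geq1$.
\end{corollary}
\begin{proof}
If $n_{k-1}<n\leq n_k$, then $\ell_k(x)\leq m_k\leq2m_{k-1}\leq2n$ for all $x$. This settles the first case of
Theorem~\ref{thm:inrc}. In the second case $\rho_k\geq m_k-n$, so $\inrc(\bt,n)\leq m_k+n\leq3n$.
\end{proof}

\section{Diophantine Exponents}
We begin with a formula for the Diophantine exponent. Together with Theorem~\ref{thm:char}, it answers
\cite[Problem~8.2]{Pel}. Put
\[
  X_k=\frac{n_k-\rho_k}{\ell_k(\alpha_k)}\quad\text{and}\quad
  Y_k=\frac{n_k}{\sigma_k+\ell_k(\beta_k)}=\frac{n_k}{\ell_k(\alpha_k)+\ell_k(\beta_k)-\rho_k}.
\]

\begin{proposition}\label{prp:dio}
We have $\dio(\bt)=1+\limsup_k\max\{X_k,Y_k\}$.
\end{proposition}
\begin{proof}
The word $u_k$ occurs at the first three cut points of $\varphi_k(\bt_k)$. Hence
\[
  \inrc(\bt,n_k-\rho_k)\leq\ell_k(\alpha_k)\quad\text{and}\quad\inrc(\bt,n_k)\leq\sigma_k+\ell_k(\beta_k).
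\]
Since $n_k-\rho_k\to\infty$ by \eqref{eq:rho} and Lemma~\ref{lem:step}(iv), the inequality $\geq$ follows from
\eqref{eq:BK}.

Conversely, let $n_{k-1}<n\leq n_k$. If $\alpha_k\neq\beta_k$, then $n/\inrc(\bt,n)\leq\max\{X_k,Y_k\}$ by
Theorem~\ref{thm:inrc}. If $\alpha_k=\beta_k$, then $s_{k+1}=0$ and $\alpha_{k+1}=\alpha_k=y_{k+1}$ by
Lemma~\ref{lem:step}. Therefore $X_{k+1}=(n_k+\sigma_k)/\ell_k(\alpha_k)\geq n/\inrc(\bt,n)$.
\end{proof}

\subsection{Bounds in Terms of the Partial Quotients}
\begin{theorem}\label{thm:bounds}
Every aperiodic episturmian word $\bt$ satisfies
\[
  \max\{1+1/\sqrt2,\sqrt{A+1}\}\leq\dio(\bt)\leq A+3.
\]
\end{theorem}
\begin{proof}
If $A<\infty$, then $X_k,Y_k\leq n_k/h_k<A+2$ for large $k$ by Lemma~\ref{lem:len}(iii). This gives the upper bound.

There are infinitely many $k$ with $s_{k+1}=0$. For these $k$ we have $n_{k+1}-\rho_{k+1}=n_k+\sigma_k$, so
Lemma~\ref{lem:len}(i) yields
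\[
  Y_kX_{k+1}\geq\frac{n_k}{\sigma_k+m_k}\cdot\frac{n_k+\sigma_k}{2m_k}\geq\frac12\Bigl(\frac{n_k}{m_k}\Bigr)^2.
\]
The right side tends to $1/2$, so $\dio(\bt)\geq1+1/\sqrt2$ by Proposition~\ref{prp:dio}.

For the remaining bound, we may assume that $\dio(\bt)<\infty$. Let $D>\dio(\bt)$, and let $a\leq A$ be a positive
integer. There are arbitrarily large $k$ with $y_{k+1}=\dots=y_{k+a}$. For such $k$, put $K=k+a$ and
$q=h_{k+1}=\dots=h_K$. The word $u_K$ has period $q$ by (F2). Since $q\leq m_k$, its length satisfies
$n_K=n_k+aq\geq(a+1)q-1$. It occurs in $\bt$ at position $\sigma_K$, so for large $k$ we have
\begin{equation}\label{eq:far}
  \sigma_K+(a+1)q-1\leq D(\sigma_K+q).
\end{equation}
On the other hand, the prefix of $\bt$ of length $n_K-\rho_K$ is a suffix of $u_K$, so it too has period $q$. Its length
is at least $\sigma_K-1$, because $\ell_K(\alpha_K)\leq m_K$. Since $q\to\infty$ with $k$, for large $k$ we get
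\begin{equation}\label{eq:near}
  \sigma_K-1\leq Dq,
\end{equation}
an inequality which is trivial if $\sigma_K-1<q$. From \eqref{eq:far} and \eqref{eq:near} we obtain
\[
  aq-1\leq(D-1)(\sigma_K+q)\leq(D-1)\bigl((D+1)q+1\bigr).
\]
Dividing by $q$ and letting $k\to\infty$ gives $a\leq D^2-1$. Hence $\dio(\bt)\geq\sqrt{A+1}$.
\end{proof}

\subsection{Words with Diophantine Exponent Greater Than 2}
For regular words, some sufficient conditions on the intercept are given in \cite[Lemma~6.9]{Pel}. The following
criterion is exact and needs no regularity.

\begin{theorem}\label{thm:char}
An aperiodic episturmian word $\bt$ satisfies $\dio(\bt)>2$ if and only if some forcing word occurs infinitely often in
$\nd$.
\end{theorem}

The condition concerns one fixed forcing word. Infinitely many different forcing words, each occurring finitely often,
do not suffice. To prepare for the proof, put
\[
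  g_k(x)=e_k(x)-\rho_k\quad\text{and}\quad G_k=e_k(\beta_k)-\sigma_k.
\]
Then
\begin{equation}\label{eq:excess}
  X_k=1+\frac{g_k(\alpha_k)-1}{\ell_k(\alpha_k)}\quad\text{and}\quad Y_k=1+\frac{G_k-1}{\sigma_k+\ell_k(\beta_k)}.
\end{equation}

\begin{lemma}\label{lem:g}
Let $x\in\A$. Then $g_0(x)=0$, and the following hold for $k\geq1$.
\begin{enumerate}[(i)]
  \item If $\ny_k=x$, then $g_k(x)=m_{k-1}-\rho_{k-1}>g_{k-1}(x)$.
  \item If $\ny_k=\bar x$ or $\ny_k\in\A\setminus\{x\}$, then $g_k(x)=g_{k-1}(x)$.
  \item If $\ny_k\in\Ab\setminus\{\bar x\}$, then $g_k(x)<0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The difference $e_k(x)-e_{k-1}(x)$ is $h_k$ if $y_k=x$ and $0$ otherwise, while $\rho_k-\rho_{k-1}=s_kh_k$. Together
with $e_k(y_k)=m_{k-1}$, this gives (i) and (ii). In (iii), we have $g_k(x)\leq e_{k-1}(x)-\ell_{k-1}(y_k)<0$ by
Lemma~\ref{lem:len}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
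Observe first that any $d+1$ consecutive letters of the same spin contain a forcing word, since two of them are equal.

Suppose that a forcing word $W$ occurs infinitely often. By Theorem~\ref{thm:bounds}, we may assume that $A<\infty$. Put
$N=\max\{\abs W,d+2\}$. We claim that there are infinitely many $i$ such that a forcing word of length at most $N$ begins
at index $i$, and $s_j=s_i$ for some $j$ with $i-N\leq j<i$. If $\nd$ contains $d+2$ consecutive letters of the same spin
infinitely often, apply the observation to the last $d+1$ of them. Otherwise both spins appear among the $d+2$ letters
preceding any late occurrence of $W$. This proves the claim. Consider such $i$ and $j$, with $i$ large.

\textbf{Case A.} Suppose that the forcing word is $xvwx$, of type (I). Let $k$ be the index of the last letter of $xv$.
Then $\alpha_k=x$ by Lemma~\ref{lem:step}(iv). Since $s_j=0$, Lemma~\ref{lem:g} and \eqref{eq:rho} give
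\[
  g_k(\alpha_k)\geq g_i(x)=m_{i-1}-\rho_{i-1}\geq h_j.
\]

\textbf{Case B.} Suppose that the forcing word is $\bar xw\bar x$ or $\bar xwzw'x$, of type (II). Let $k$ be the index of
the last letter of $\bar xw$. By Lemma~\ref{lem:step}, we have $\beta_k=x$ and
$\sigma_k=\sigma_{i-1}\leq m_{i-1}-\rho_{i-1}$. Since $e_k(x)\geq m_{i-1}$ and $s_j=1$, we get
\[
  G_k\geq\rho_{i-1}\geq h_j.
\]

In both cases $k-j\leq2N$, so $h_j>m_j/(A+2)\geq4^{-N}m_k/(A+2)$ by Lemma~\ref{lem:len}. The denominators in
\eqref{eq:excess} are at most $2m_k$. Hence $\limsup_k\max\{X_k,Y_k\}>1$, and $\dio(\bt)>2$.

Conversely, suppose that each forcing word occurs only finitely often. Then, for every $N$, there are only finitely many
occurrences of forcing words of length at most $N$. By the observation, from some index on there are at most $d$
consecutive letters of the same spin. A late occurrence of a word of type (II), or of a word $xwx$ with $x\in\A$ and
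$w\in\Ab^*$, would thus have length at most $2d+2$. So from some index on these words do not occur at all. By
Lemma~\ref{lem:step}, it follows that $\alpha_k\neq\beta_k$ for large $k$. Moreover, a late factor $xx$ of $\Delta$ must
appear in $\nd$ as $x\bar x$, because $xx$ and $\bar x\bar x$ are forcing and $\bar xx$ violates normalization. Therefore
$A\leq2$, and Lemma~\ref{lem:len}(iii) gives, for large $k$,
\begin{equation}\label{eq:growth}
  \ell_k(x)\geq m_k/4\quad(x\in\A)\qquad\text{and}\qquad m_{k-1}\leq3m_k/4.
\end{equation}

Let us show that $\limsup_kX_k\leq1$. By \eqref{eq:excess}, we need only consider large $k$ such that $g_k(x)>0$ for
$x=\alpha_k$. By Lemma~\ref{lem:g}, there is then a largest $i\leq k$ with $\ny_i=x$, the letters
$\ny_{i+1},\ldots,\ny_k$ belong to $\A\cup\{\bar x\}$, and $g_k(x)\leq m_{i-1}$. The first plain letter after index $k$ is
$x$, so a word of type (I) and of length at most $k-i+d+2$ begins at index $i$. Hence $k-i\to\infty$ as $k\to\infty$
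through the indices under consideration. By \eqref{eq:growth}, we get $X_k-1\leq4m_{i-1}/m_k\to0$.

It remains to show that $\limsup_kY_k\leq1$. Let $k$ be large, and let $j\leq k$ be the largest index with $s_j=0$.
Then $j\geq k-d$. Since $\alpha_{j-1}\neq\beta_{j-1}$, Lemma~\ref{lem:step} gives
\[
  \sigma_k=\sigma_j=\sigma_{j-1}+\ell_{j-1}(\beta_{j-1})=m_{j-1}-G_{j-1}.
\]
If $y_i=\beta_k$ for some $i$ with $j<i\leq k$, then a word of type (II) would begin at index $i$. Hence there is no such
$i$, and $e_k(\beta_k)=e_j(\beta_k)\leq m_{j-1}$. It follows that $G_k\leq G_{j-1}$. By induction, the sequence $(G_k)$ is
bounded from above, so $\limsup_kY_k\leq1$ by \eqref{eq:excess}. Proposition~\ref{prp:dio} now gives $\dio(\bt)\leq2$.
\end{proof}

\begin{example}
The words $(0\bar01\bar12\bar2)^\omega$ and $(0\bar12\bar3)^\omega$ contain no forcing word. This agrees with the
Diophantine exponents $1.9155\ldots$ and $2$ obtained for the corresponding words in \cite[Sect.~6]{Pel}. The word
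$(\bar01\bar02)^\omega$ contains no forcing word either. Thus $\dio(\bt)\leq2$ is possible on three letters with $A=1$,
although this cannot happen for regular words \cite[Lemma~6.10]{Pel}.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The equivalence is Theorem~\ref{thm:char}. Assume that $\dio(\bt)\leq2$. We show that none of (i)--(iii) holds. We saw in
the preceding proof that $A\leq2$, which excludes (i). By the same proof, after deleting a prefix of $\nd$ we may assume
that no forcing word of length at most $6$ occurs and that the following rules hold.
\begin{enumerate}
  \item[(R1)] A plain letter differs from the next plain letter.
  \item[(R2)] Neither of the first two plain letters after a letter $\bar x$ equals $x$.
  \item[(R3)] In a block of consecutive letters of the same spin, all letters are distinct.
\end{enumerate}

Let $W$ be a factor of $\nd$ that involves at most two letters of $\A$. By (R1) and (R2), a barred letter is followed
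within $W$ by at most one plain letter. If no plain letter of $W$ comes after a barred one, then $\abs W\leq4$ by (R3).
Otherwise $W=vwzw'$ with $v\in\A^*$, $z\in\A$, and $w,w'\in\Ab^*$. Here $\abs v,\abs w,\abs{w'}\leq2$ by (R3). The word
$v$ does not contain $z$, since there is no short word of type (I), and $w$ does not contain $\bar z$, by normalization.
So $\abs v,\abs w\leq1$ and $\abs W\leq5$. This excludes (ii).

Suppose finally that $\bt$ is regular with period $3$. On three letters, (R1) and (R2) would make adjacent barred letters
equal, so by (R3) the barred letters are isolated. They occur infinitely often, again by (R3). Consider an occurrence of
a barred letter $\bar x$, and let $x,y,z$ be the cyclic order of the letters. The next letter is $y$, and the next plain
letter after that is $z$. By normalization, $\bar xy$ is followed by $\bar y$ or by $z$.

In the latter case we have a factor $\bar xyzwx$ with $w\in\Ab^*$ and $\abs w\leq1$, since a final plain letter $y$ or $z$
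would complete a short word of type (I). The word $w$ is nonempty, because otherwise the next plain letter after $yzx$
would complete such a word. By the cyclic order and normalization, $w=\bar z$. Thus $\bar x$ is followed by $y\bar y$ or
by $yz\bar zx$. In particular, some plain letter is immediately followed by its barred copy. A factor $x\bar x$ cannot be
followed by $yz\bar zx$, since $x\bar xyz\bar zx$ is of type (I). So it is followed by $y\bar y$. By induction, $\nd$ ends
with $(x\bar xy\bar yz\bar z)^\omega$, which excludes (iii).
\end{proof}

\subsection{Optimality of the Lower Bounds}
\begin{proposition}\label{prp:sharp}
Let $A\neq2$ be a positive integer. For each $d\geq4$, there is an aperiodic episturmian word $\bt$ on $d$ letters with
$A(\bt)=A$ and
\[
  \dio(\bt)\leq\max\{1+1/\sqrt2,\sqrt{A+1}\}+O(2^{-d}),
\]
where the implied constant depends only on $A$.
\end{proposition}

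The constructions use letters that have been absent from $\Delta$ for a long time. At \emph{level} $k$, order the letters
by their last occurrence in $y_1\dotsm y_k$, with the unused letters first in a fixed order. We call the first two
letters in this order the \emph{oldest} and the \emph{second oldest}.

\begin{lemma}\label{lem:old}
If $x$ is one of the two oldest letters at level $k$, then $(1-2^{2-d})m_k\leq\ell_k(x)\leq m_k$.
\end{lemma}
\begin{proof}
Let $S_r$ be the sum of $e_k$ over the first $r$ letters in the order. If the $r$th letter last occurs at index $i$, then
Lemma~\ref{lem:len} gives $S_r-S_{r-1}=m_{i-1}>\sum_ze_{i-1}(z)\geq S_{r-1}$. If it is unused, then $S_r=S_{r-1}=0$.
Hence $n_k=S_d\geq2^{d-2}S_2\geq2^{d-2}e_k(x)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:sharp}]
We specify $\nd$ and apply Lemma~\ref{lem:exist} and Proposition~\ref{prp:dio}. We write $P\approx Q$ if
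$\abs{P-Q}\leq C2^{-d}$ at all sufficiently high levels, with $C$ depending only on $A$.

\textbf{Case A.} Let $A=1$. Take $\nd=\bar0z_0\bar0z_1\bar0z_2\dotsm$, where $z_0z_1\dotsm=(12\dotsm(d-1))^\omega$. The
pair $(\alpha_k,\beta_k)$ is $(z_i,0)$ for $k=2i$ and $(z_i,z_{i+1})$ for $k=2i+1$. For large $i$, the letters $z_i$ and
$z_{i+1}$ are the two oldest at both levels. Put $M_i=m_{2i}$ and $M_{-1}=0$. Lemma~\ref{lem:len}(i) gives
$h_{2i+1}=\ell_{2i}(0)=M_i-M_{i-1}$, so
\[
  \rho_{2i}=M_{i-1},\qquad\rho_{2i+1}=M_i,\qquad m_{2i+1}=2M_i-M_{i-1}.
\]
By Lemma~\ref{lem:old}, we have $M_{i+1}/m_{2i+1}\approx2$. Thus $\gamma_i=M_{i-1}/M_i$ satisfies
$\gamma_{i+1}\approx1/(4-2\gamma_i)$. The map $r\mapsto1/(4-2r)$ has Lipschitz constant $1/2$ on $[0,1]$ and fixes
$\gamma=1-1/\sqrt2$. Hence $\gamma_i\approx\gamma$, and
\[
  X_{2i}\approx1-\gamma,\qquad Y_{2i}\approx\frac1{2-2\gamma},\qquad
  X_{2i+1}\approx\frac{1-\gamma}{2-\gamma},\qquad Y_{2i+1}\approx\frac{2-\gamma}{3-2\gamma}.
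\]
The third value is $\sqrt2-1$, and the other three equal $1/\sqrt2$.

\textbf{Case B.} Let $A\geq3$. Put $\lambda=\sqrt{A+1}$, $p=\lceil\lambda\rceil-1$, and $\tau=p+1-\lambda$. Then
$1\leq p<A$ and $0\leq\tau<1$. We build $\nd$ in steps. Let $x$ be the oldest and $z$ the second oldest letter at the
current level. A \emph{short step} appends either $x$ or $\bar z$, and a \emph{long step} appends $x^p\bar x^{A-p}$. We
alternate between $d$ short steps and one long step.

Appending $\bar z$ leaves $x$ the oldest letter, and the other steps make $z$ the oldest. So at the start of each step,
the next plain letter is the oldest letter. It follows that $\nd$ satisfies normalization. Consecutive steps use
different letters, so the limit superior of the partial quotients is $A$.

If a short step starts at level $k$, then $(\alpha_k,\beta_k)=(x,z)$. By Lemma~\ref{lem:old}, both $X_k$ and $Y_k$ are at
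most $1+O(2^{-d})$, and $1\leq\lambda-1$. Moreover, $r_k=\rho_k/m_k$ lies in $[0,1]$ and satisfies
\[
  r_{k+1}=\frac{\rho_k+s_{k+1}h_{k+1}}{m_k+h_{k+1}}\approx\frac{r_k+s_{k+1}}2.
\]
Earlier errors are halved at each step, so $d$ short steps from level $k$ give
$r_{k+d}\approx2^{-d}\sum_{i=1}^ds_{k+i}2^{i-1}$. We choose the spins so that the last sum equals
$\lfloor2^d\tau\rfloor$. Then $r_k\approx\tau$ whenever a long step starts at level $k$.

Consider such a long step, and let $0\leq i<A$. By \eqref{eq:rec}, \eqref{eq:rho}, and Lemma~\ref{lem:old},
\[
  \frac{\ell_{k+i}(x)}{m_k}\approx1,\qquad\frac{\ell_{k+i}(z)}{m_k}\approx\frac{n_{k+i}}{m_k}\approx i+1,\qquad
  \frac{\rho_{k+i}}{m_k}\approx\tau+\max\{0,i-p\}.
\]
Up to errors $O(2^{-d})$, we obtain the following values.
\[
  \begin{array}{c|c|c|c}
    &(\alpha_{k+i},\beta_{k+i})&X_{k+i}&Y_{k+i}\\ \hline
    0\leq i\leq p-2&(x,x)&i+1-\tau&(i+1)/(2-\tau)\\
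    i=p-1&(x,z)&\lambda-1&p/\lambda\\
    p\leq i<A&(z,x)&\lambda/(i+1)&(i+1)/(\lambda+1)
  \end{array}
\]
Every value is at most $\lambda-1$, because $p<\lambda\leq p+1$, $\lambda\geq2$, and $A/(\lambda+1)=\lambda-1$. Hence
$\dio(\bt)\leq\lambda+O(2^{-d})$.
\end{proof}

\section{Irrationality Exponents}
The \emph{irrationality exponent} $\mu(\xi)$ of an irrational number $\xi$ is the supremum of the numbers $\nu$ for which
infinitely many fractions $p/q$ satisfy $\abs{\xi-p/q}<q^{-\nu}$. The \emph{Liouville numbers} are those with
$\mu(\xi)=\infty$.

\subsection{An Upper Bound}
We use the classical principle, applied to expansions of low complexity in \cite{AC,AB11}, that a dense enough supply of
explicit approximations limits the quality of all other approximations. Corollary~\ref{cor:3n} provides the supply.

\begin{proposition}\label{prp:upper}
Every aperiodic episturmian word $\bt$ satisfies $\mu(\xi_{\bt,b})\leq3\dio(\bt)$.
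\end{proposition}
\begin{proof}
We may assume that $\dio(\bt)<\infty$. Let $D>\dio(\bt)$, and write $\xi=\xi_{\bt,b}$ and $\xi_i=\xi_{T^i\bt,b}$. As
$\bt$ is uniformly recurrent and aperiodic, some word $0^R$ is not a factor of $\bt$. So $b^{-R}\leq\xi_i\leq1$ for all
$i$. Consequently, if the longest common prefix of $T^i\bt$ and $T^j\bt$ has length $M$, then
\begin{equation}\label{eq:sep}
  b^{-M-R-1}\leq\abs{\xi_j-\xi_i}\leq b^{-M}.
\end{equation}

Let $p/q$ be a fraction with $q$ large, and let $n$ be the least integer with $b^n\geq2q$. Put $j=\inrc(\bt,n)$. For some
$i<j$, the longest common prefix of $T^i\bt$ and $T^j\bt$ has length $M\geq n$. We claim that
\begin{equation}\label{eq:lower}
  \abs{\xi-p/q}\geq b^{-j-M-R-1}.
\end{equation}
The number $P=(b^j-b^i)\xi-(\xi_j-\xi_i)$ is an integer, and
\[
  (b^j-b^i)\frac pq-P=(\xi_j-\xi_i)-(b^j-b^i)\Bigl(\xi-\frac pq\Bigr).
\]
If \eqref{eq:lower} fails, then by \eqref{eq:sep} the last term is smaller in absolute value than $\abs{\xi_j-\xi_i}$,
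which is at most $1/(2q)$. The left side is then a nonzero multiple of $1/q$ with absolute value less than $1/q$. This is
impossible, so \eqref{eq:lower} holds.

The prefix of $\bt$ of length $j+M$ has the form $UV^e$ with $\abs{UV}=j$. Hence $j+M\leq Dj\leq3Dn$ by
Corollary~\ref{cor:3n}. Since $b^n\leq b^2q$, we conclude that $\abs{\xi-p/q}\geq b^{-6D-R-1}q^{-3D}$. Thus
$\mu(\xi)\leq3D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The inequalities follow from Theorem~\ref{thm:bounds}, Proposition~\ref{prp:upper}, and the bound
$\mu(\xi_{\bt,b})\geq\dio(\bt)$. The claim on the infimum follows by letting $d\to\infty$ in
Proposition~\ref{prp:sharp}.
\end{proof}

\subsection{Simultaneous Approximation}
For fixed points of certain substitutions, Tamura \cite{Tam} studied numbers of the same kind as the $\theta_x$ through
their Jacobi--Perron expansions. We use no continued fraction algorithm, and instead extend the definition of $\theta_x$
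to factors. For a nonempty factor $w$ of $\bt$, put
\[
  \theta_w=\sum_ib^{-i-1},
\]
where $i$ runs over the positions of $w$ in $\bt$. For a positive integer $q$, let $\delta_n(q)$ be the maximum of
$\norm{q\theta_w}$ over the factors $w$ of length $n$. The next lemma shows that a good denominator for the letters is
also a good denominator for the factors.

\begin{lemma}\label{lem:delta}
Let $\kappa(n)$ be the number of $k\geq0$ with $m_k<n$. Then $\kappa(n)=o(n)$, and
\[
  \delta_n(q)\leq b^{n-1}d^{\kappa(n)}\delta_1(q)\quad\text{for all $n,q\geq1$}.
\]
\end{lemma}
\begin{proof}
The first claim holds because $m_k-m_{k-1}=h_k\to\infty$. Classifying the occurrences of a nonempty factor $v$ by the
following or the preceding letter, we get
\[
  \theta_v=\sum_x\theta_{vx}\quad\text{and}\quad b\theta_v\equiv\sum_x\theta_{xv}\pmod1,
\]
where the sums are over the extensions of $v$ that are factors of $\bt$. Let $w$ be a factor of length $n+1$, and let $v$
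and $v'$ be its prefix and suffix of length $n$. If $v$ is not right special, then $\theta_w=\theta_v$. If $v'$ is not
left special, then $\theta_w\equiv b\theta_{v'}\pmod 1$. In both cases $\norm{q\theta_w}\leq b\delta_n(q)$.

Suppose that $v$ is right special and $v'$ is left special. Deleting the first and last letters of $w$ leaves a bispecial
factor, so $n=m_k$ for some $k$ by (F1). For each factor $vx\neq w$, the suffix of length $n$ differs from $v'$ and is
therefore not left special. Hence
\[
  \norm{q\theta_w}\leq\norm{q\theta_v}+\sum_{vx\neq w}\norm{q\theta_{vx}}\leq\bigl(1+(d-1)b\bigr)\delta_n(q)
  \leq db\,\delta_n(q).
\]
The claim follows by induction on $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $UV^e$ be a prefix of $\bt$. Replacing $\bt$ by $UV^\omega$ in the definition of the numbers $\theta_x$ gives
fractions $p_x/q$ with $q=b^{\abs U}(b^{\abs V}-1)<b^{\abs{UV}}$ and $\abs{\theta_x-p_x/q}\leq b^{-\abs{UV^e}}$. By
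aperiodicity, $q$ tends to infinity with the length of the prefix. Hence $\musim(\bt,b)\geq\dio(\bt)$.

For the converse, assume that $\dio(\bt)<\infty$ and let $D>\dio(\bt)$. Let $q$ be large, and let $i$ be the least integer
with $b^i\geq2q$. By aperiodicity, there is a least $n$ with $\inrc(\bt,n)>i$. Corollary~\ref{cor:3n} gives $n>i/3$, so
$n$ is large too. Since $\inrc(\bt,n-1)\leq i$, it follows from \eqref{eq:BK} that
\begin{equation}\label{eq:n}
  n-1\leq(D-1)i\leq(D-1)(\log_bq+2).
\end{equation}
Let $w$ be the factor of length $n$ at position $i$. By the choice of $n$, this is the first occurrence of $w$. Therefore
$b^{-i-1}\leq\theta_w\leq b^{-i}$, and
\[
  \frac1{2b^2}\leq q\theta_w\leq\frac12.
\]
Thus $\delta_n(q)\geq1/(2b^2)$. Lemma~\ref{lem:delta} and \eqref{eq:n} now give
\[
  \max_{x\in\A}\norm{q\theta_x}=\delta_1(q)\geq\tfrac12b^{-n-1}d^{-\kappa(n)}\geq q^{1-D-o(1)}
\]
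as $q\to\infty$. Hence $\musim(\bt,b)\leq D$.
\end{proof}

\section{Open Problems}\label{sec:open}
Theorem~\ref{thm:A} determines exactly when the Diophantine exponent shows that $\mu(\xi_{\bt,b})>2$. What remains of
\cite[Question~8.7]{Pel} is the following.

\begin{question}
Suppose that every forcing word occurs only finitely often in $\nd$. Can $\mu(\xi_{\bt,b})$ equal $2$? Can it exceed $2$?
\end{question}

By Theorem~\ref{thm:C}, an exponent greater than $2$ could not come from simultaneous approximations to the numbers
$\theta_x$ in this situation. The example in \cite[Prop.~7.7]{Pel} with $\mu(\xi_{\bt,b})>\dio(\bt)$ has $\dio(\bt)<2$,
which leaves room for a stronger form of Proposition~\ref{prp:upper}.

\begin{question}
Is $\mu(\xi_{\bt,b})=\max\{2,\dio(\bt)\}$ for every aperiodic episturmian word $\bt$?
\end{question}

Finally, Proposition~\ref{prp:sharp} omits one value of $A$ and lets the alphabet grow.

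\begin{problem}
Find the infimum of $\dio(\bt)$ when $A=2$. More generally, find the infimum when both $A$ and the number of letters are
fixed.
\end{problem}

\begin{thebibliography}{99}
\bibitem{Ada} B.~Adamczewski, On the expansion of some exponential periods in an integer base, \emph{Math. Ann.} 346
  (2010), 107--116.
\bibitem{AB07a} B.~Adamczewski and Y.~Bugeaud, On the complexity of algebraic numbers I. Expansions in integer bases,
  \emph{Ann. of Math.} 165 (2007), 547--565.
\bibitem{AB07b} B.~Adamczewski and Y.~Bugeaud, Dynamics for $\beta$-shifts and Diophantine approximation,
  \emph{Ergodic Theory Dynam. Systems} 27 (2007), 1695--1711.
\bibitem{AB11} B.~Adamczewski and Y.~Bugeaud, Nombres réels de complexité sous-linéaire: mesures d'irrationalité et de
  transcendance, \emph{J. Reine Angew. Math.} 658 (2011), 65--98.
\bibitem{AC} B.~Adamczewski and J.~Cassaigne, Diophantine properties of real numbers generated by finite automata,
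  \emph{Compos. Math.} 142 (2006), 1351--1372.
\bibitem{BHZ} V.~Berthé, C.~Holton, and L.~Q.~Zamboni, Initial powers of Sturmian sequences, \emph{Acta Arith.} 122
  (2006), 315--347.
\bibitem{BKK} Y.~Bugeaud, H.~Kaneko, and D.~H.~Kim, On the irrationality exponent of real numbers with low complexity
  expansion, arXiv:2510.17177.
\bibitem{BK} Y.~Bugeaud and D.~H.~Kim, A new complexity function, repetitions in Sturmian words, and irrationality
  exponents of Sturmian numbers, \emph{Trans. Amer. Math. Soc.} 371 (2019), 3281--3308.
\bibitem{DJP} X.~Droubay, J.~Justin, and G.~Pirillo, Episturmian words and some constructions of de Luca and Rauzy,
  \emph{Theoret. Comput. Sci.} 255 (2001), 539--553.
\bibitem{GLR} A.~Glen, F.~Levé, and G.~Richomme, Directive words of episturmian words: equivalences and normalization,
  \emph{RAIRO Theor. Inform. Appl.} 43 (2009), 299--319.
\bibitem{JP} J.~Justin and G.~Pirillo, Episturmian words and episturmian morphisms, \emph{Theoret. Comput. Sci.} 276
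  (2002), 281--313.
\bibitem{JV} J.~Justin and L.~Vuillon, Return words in Sturmian and episturmian words, \emph{RAIRO Theor. Inform. Appl.}
  34 (2000), 343--356.
\bibitem{Kom} T.~Komatsu, A certain power series and the inhomogeneous continued fraction expansions,
  \emph{J. Number Theory} 59 (1996), 291--312.
\bibitem{MPV} K.~Medková, E.~Pelantová, and É.~Vandomme, On non-repetitive complexity of Arnoux--Rauzy words,
  \emph{Discrete Appl. Math.} 285 (2020), 423--433.
\bibitem{Moo} T.~K.~S.~Moothathu, Eulerian entropy and non-repetitive subword complexity, \emph{Theoret. Comput. Sci.}
  420 (2012), 80--88.
\bibitem{Ngu} Q.-K.~Nguyen, Spectrum of the refined Diophantine exponent, arXiv:2608.20191.
\bibitem{NR} J.~Nicholson and N.~Rampersad, Initial non-repetitive complexity of infinite words,
  \emph{Discrete Appl. Math.} 208 (2016), 114--122.
\bibitem{Pel} J.~Peltomäki, Initial nonrepetitive complexity of regular episturmian words and their Diophantine
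  exponents, arXiv:2103.08351.
\bibitem{Tam} J.-I.~Tamura, Transcendental numbers having explicit $g$-adic and Jacobi--Perron expansions,
  \emph{J. Théor. Nombres Bordeaux} 4 (1992), 75--95.
\bibitem{Woj} C.~Wojcik, $\alpha$-numbers, diophantine exponent and factorisations of sturmian words,
  arXiv:2504.13636.
\end{thebibliography}

\end{document}
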